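\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\ind}{{\bf 1}}

\begin{document}

\title[Trees associated to general L\'evy processes]{Continuum trees,
fragmentation at height and Grey's condition for general L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the height process of Le~Gall and Le~Jan to L\'evy processes
with jumps of both signs, and to L\'evy processes in $\R^d$ ordered by a
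convex cone. Cutting the associated tree at increasing heights gives a
fragmentation with marks. We prove that its mean extinction time lies
between $1/6$ and $4$ times an explicit integral of the ladder time
exponent, and that the tree is compact if and only if this integral is
finite. On the real line, the criterion involves only the probabilities
that the process is non-negative. We also obtain the Hausdorff and
packing dimensions of the tree, and a necessary and sufficient condition
for it to be the scaling limit of the trees coded by random walks.
\end{abstract}

\maketitle

\section{Introduction}

Le~Gall and Le~Jan \cite{lglj} showed how to read a genealogy on the path
of a L\'evy process $X$ with no negative jumps. A time $s$ is an ancestor
of $t$ if $X$ stays above $X_{s-}$ during $[s,t]$, and the height $H_t$ is
a local time which measures the set of ancestors of $t$. The process $H$
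codes the L\'evy tree. Duquesne and Le~Gall \cite{dlg02,dlg05} proved that
this tree is compact exactly when the Laplace exponent $\psi$ of $X$
satisfies the condition $\int^\infty d\lambda/\psi(\lambda)<\infty$ of Grey
\cite{grey}. They also computed its dimensions and obtained it as a limit
of Galton--Watson trees. Delmas \cite{delmas} proved that the masses of the
subtrees above a rising level form a fragmentation process. The Brownian
and stable cases were due to Bertoin \cite{b:ssf} and Miermont \cite{m}.

The ancestor relation makes sense for every L\'evy process, but the above
results rely on the absence of negative jumps. This assumption makes the
discrete trees Galton--Watson trees, and makes the local time of $H$ a
continuous state branching process, whose extinction is governed by Grey's
condition. When $X$ has negative jumps, the last jump of a subtree may erase
a whole piece of the ancestral line. The number of children of an
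individual then depends on the descendants of its first children.

We remove this restriction. We work with a L\'evy process in $\R^d$ and a
closed convex cone, which plays the role of the half-line. No assumption is
made on moments or on the jumps. We only ask that the ladder times of $X$
accumulate at $0$, which is needed for a continuous local time to exist.
Let $\kappa$ be the Laplace exponent of the ladder time process and set
\begin{equation}\label{eq:J}
J(q)=\int_q^\infty\frac{dr}{r\,\kappa(r)},\qquad q>0.
\end{equation}

Theorem \ref{theo:frag} shows that the subtrees above a level are
conditionally independent, given their masses and the displacements of $X$
across them. So the fragmentation at height is still a fragmentation, once
each mass is marked by a displacement.

Our main result, Theorem \ref{theo:main}, concerns its extinction time. Let
$\zeta_q$ be the supremum of $H$ up to an independent exponential time of
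rate $q$. Then, for every process and every cone,
\[
\tfrac16\,J(q)\le\E[\zeta_q]\le4\,J(q).
\]
Moreover $\zeta_q/J(q)$ is close to $1$ as soon as $J(q)$ is finite and
large compared with the typical height $1/\kappa(q)$. It follows that the
tree is compact if and only if $J(1)<\infty$, see Theorem
\ref{theo:compact}. For a real process which is not compound Poisson, this
condition reads
\begin{equation}\label{eq:test}
\int_0^1\exp\Big(-\int_t^1\P(X_s\ge0)\,\frac{ds}s\Big)\frac{dt}t<\infty .
\end{equation}
Thus Grey's condition is a special case of a criterion from fluctuation
theory. Theorem \ref{theo:dim} expresses the dimensions of the tree through
the indices of $\kappa$. For instance, every symmetric real L\'evy process
which is not compound Poisson codes a compact tree of dimension $2$.

Theorem \ref{theo:cv} is an invariance principle for triangular arrays of
random walks, with a tightness condition which is necessary and sufficient.
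On the way we find, up to universal constants, the mean height of the
Cartesian tree of any real random walk with diffuse steps (Corollary
\ref{cor:cart}). It is of order $\sqrt n$, uniformly over all symmetric step
distributions.

The main step is the lower bound on $\E[\zeta_q]$, for which no branching
process is available. We show that the maximal height fluctuates at least
at scale $1/\kappa(q)$ (Lemma \ref{lem:key}). Each doubling of the time
horizon then increases its mean by that order. The link between
fluctuations and growth of a maximum is the one used, in the opposite
direction, by Dekking and Host \cite{dh}. The upper bound is a chaining
argument.

Let us mention the other works closest to ours. For processes with no
positive jumps, our trees are, up to time reversal, of the type studied by
Lambert \cite{l} and Lambert and Uribe Bravo \cite{lu}. On the real line,
our discrete trees are the record graphs of Baccelli and Roy Choudhury
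\cite{br}, who identified their law for skip-free walks. Ladder times beyond
the half-line go back to Greenwood and Shaked \cite{gs} and, for planar
Brownian motion, to Le~Gall \cite{lg87}. Da~Silva, Powell and Watson
\cite{dpw} found a growth-fragmentation in Brownian cone excursions.
Blanc-Renaudie \cite{bl} proved an analogue of Grey's criterion for
inhomogeneous continuum random trees, which correspond to exchangeable
increments with no negative jumps. We borrow the description of local time
from Kingman \cite{k}, and the use of splitting at an exponential time from
Greenwood and Pitman \cite{gp}. On the real line, the convergence of the
height at one fixed time is due to Chaumont and Doney \cite{cd}.

Section \ref{sec:not} constructs the height process, and Section
\ref{sec:frag} establishes the fragmentation property. The extinction time
is estimated in Section \ref{sec:ext}. This estimate is applied to the
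continuum tree in Section \ref{sec:tree} and to random walks in Section
\ref{sec:disc}.

\section{Notations}\label{sec:not}

Let $\cc\subset\R^d$ be a closed convex cone with apex $0$. Let $X$ be a
L\'evy process in $\R^d$ with $X_{0-}=X_0=0$. We write
$X^s=(X_{s+t}-X_s,\,t\ge0)$. The \emph{real case} means that $d=1$,
$\cc=[0,\infty)$ and $X$ is not a compound Poisson process. The letters
$c,C$ denote positive finite constants. They are universal unless we say
otherwise.

\subsection{Ladder times}
For a process $Y$ distributed as $X$, let
\[
R=\{r\ge0;\ Y_r-Y_{r'}\in\cc\text{ for all }r'\le r\}.
\]
We assume throughout that
\begin{equation}\tag{A}\label{eq:A}
\text{a.s., $0$ is an accumulation point of $R$.}
\end{equation}
In the real case this says that $0$ is regular for the positive half-line.

The set $R$ is closed under decreasing limits. If $r\in R$, then
$R\cap[r,\infty)$ is the translate by $r$ of the ladder set of $Y^r$,
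because $\cc+\cc=\cc$. By the strong Markov property and \eqref{eq:A}, the
closure $\bar R$ is a regenerative set without isolated points. So it is
the closed range of a strictly increasing, possibly killed, subordinator
$T$, whose inverse $L$ is continuous and adapted (see \cite{b:sub},
Chapter 2). We fix a normalization of $L$, and define $\kappa$ by
$\E[e^{-qT_x}]=e^{-x\kappa(q)}$. The function $\kappa$ is increasing, concave
and unbounded. In particular $\kappa(q)J(q)\ge1$. In the real case, if
$\kappa(1)=1$, Fristedt's formula (\cite{b:lp}, Chapter VI) gives
\begin{equation}\label{eq:fristedt}
\kappa(q)=\exp\int_0^\infty(e^{-t}-e^{-qt})\,\P(X_t\ge0)\,\frac{dt}t .
\end{equation}
Hence $\log\kappa(1/t)-\int_t^1\P(X_s\ge0)\,ds/s$ is bounded for $t\le1$,
and \eqref{eq:test} is equivalent to $J(1)<\infty$.

We need to express $L$ as a deterministic function of $R$. Let $\mathrm d$
and $\Pi$ be the drift and the L\'evy measure of $T$, and let
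$\varphi(\varepsilon)=\mathrm d+\int_{(0,\infty)}(r\wedge\varepsilon)\,\Pi(dr)$.
As $\mathrm d>0$ or $\Pi$ is infinite, we can fix $\varepsilon_n\downarrow0$
with $\sum_n\varepsilon_n/\varphi(\varepsilon_n)<\infty$. For a bounded set
$F\subset\R$, put
\[
\ell(F)=\lim_{n\to\infty}
\frac{\mathrm{Leb}(F+[0,\varepsilon_n])}{\varphi(\varepsilon_n)}
\]
when the limit exists. This quantity is monotone in $F$. It is unchanged by
translation, reflection, closure, or addition of finitely many points.

For $F=\bar R\cap[0,T_x]$, the numerator is
$\varepsilon_n+\mathrm dx+\sum_{y\le x}\Delta T_y\wedge\varepsilon_n$. In the
absence of killing, it has mean $\varepsilon_n+x\varphi(\varepsilon_n)$ and
variance at most $x\varepsilon_n\varphi(\varepsilon_n)$. So the ratio tends
a.s.\ to $x$. Killing only truncates $\bar R$. By monotonicity we get that,
a.s.,
\begin{equation}\label{eq:content}
\ell(R\cap I)=\int_IdL\quad\text{for all bounded intervals }I.
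\end{equation}

\subsection{The height process}
We say that $s$ is an \emph{ancestor} of $t$, and write $s\prec t$, if
$s\le t$ and $X_u-X_{s-}\in\cc$ for all $u\in[s,t]$. Let $A_t$ be the set
of ancestors of $t$. It is closed under increasing limits. For
$s\le u\le t$ we have
\begin{equation}\label{eq:order}
s\prec t\ \Rightarrow\ s\prec u,\qquad\text{and}\qquad
s\prec u\prec t\ \Rightarrow\ s\prec t .
\end{equation}
Consequently $A_t\cap[0,u]$ is the intersection of $A_u$ with an initial
interval, and it equals $A_u$ if $u\prec t$.

For fixed $t$, the process $Y_r=X_t-X_{(t-r)-}$, $r\le t$, is distributed as
$X$ on $[0,t]$, and a.s.\ $A_t=t-(R\cap[0,t])$. Apply \eqref{eq:content} to
the sets $A_u$ with $u$ rational. By the previous paragraph, a.s., for every
$t$ there is a unique diffuse measure $\ell_t$ on $[0,t)$ such that
\[
\ell_t(I)=\ell(A_t\cap I)<\infty\quad\text{for all intervals $I$ with }\sup I<t.
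\]
It is carried by the closure of $A_t$. For $s\le t$, we set
\[
H_t=\ell_t([0,t)),\qquad b(s,t)=\ell_t([0,s)),\qquad H_{s,t}=\ell_t([s,t)).
\]
We call $H$ the \emph{height process}. It is measurable and takes values in
$[0,\infty]$. For fixed $t$, the measure $\ell_t$ is the image of $dL$ under
$r\mapsto t-r$, so $H_t$ is distributed as $L_t$. For every $s$, the process
$(H_{s,s+t},\,t\ge0)$ is the height process of $X^s$.

\begin{lem}\label{lem:path}
A.s., for all $s\le t$, we have $b(s,t)=\inf_{[s,t]}H$ and
\begin{equation}\label{eq:sub}
H_{s,t}\le H_t\le H_s+H_{s,t},
\end{equation}
with equality on the right if $s\prec t$. Moreover
$H_t\le\liminf_{u\uparrow t}H_u$ for all $t>0$.
\end{lem}

\begin{proof}
If $u\in[s,t]$, then $A_t\cap[0,s)\subset A_u$, so $H_u\ge b(s,t)$. If
$A_t\cap[s,t)$ is empty, then $H_t=b(s,t)$. Otherwise $H_u=b(u,t)$ for every
$u$ in this set, and $b(u,t)$ tends to $b(s,t)$ as $u$ decreases to the
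infimum of the set. This proves the first claim. The others follow from
$H_t=b(s,t)+H_{s,t}$ and $H_t=\lim_{s\uparrow t}b(s,t)$.
\end{proof}

In particular, the supremum of $H$ on $[0,t]$ is its supremum on any dense
subset of $[0,t]$.

\subsection{Splitting the ancestral line}
Let $\be$ be an exponential time of rate $q$, independent of $X$. Let $T$ be
the ladder time process of $X$ reversed at $\be$. Then
$\{H_\be>x\}=\{T_x<\be\}$, and on this event we set $g_x=\be-T_x$.

\begin{lem}\label{lem:split}
The variable $H_\be$ is exponential with rate $\kappa(q)$. Let $x\ge0$.
Conditionally on $H_\be>x$, we have $g_x\prec\be$ and $H_{g_x}=H_\be-x$.
Under the same conditioning, the pair $(H_{g_x},(X_s,s<g_x))$ is distributed
as $(H_\be,(X_s,s<\be))$ under $\P$, and is independent of
$(\be-g_x,X^{g_x})$.
\end{lem}

\begin{proof}
We have $\P(T_x<\be)=e^{-x\kappa(q)}$. When it is finite, $T_x$ is a
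decreasing limit of points of $R$, so it belongs to $R$. It remains to use
the strong Markov property of the reversed process at $T_x$, and the lack of
memory of $\be$.
\end{proof}

The same proof applies when $X$ is accompanied by an independent homogeneous
Poisson process on the time axis. The latter is then split at $g_x$ together
with $X$.

\begin{rem}\label{rem:ex}
In the setting of \cite{lglj,dlg02,delmas}, $H$ is a version of the usual
height process and $\kappa(q)=q/\phi(q)$, with $\phi=\psi^{-1}$. Then
$J(q)=\phi(q)/q+\int_{\phi(q)}^\infty d\lambda/\psi(\lambda)$, so that
$J(1)<\infty$ is Grey's condition. In the real case with no positive jumps,
one can take $L_r=\sup_{[0,r]}Y$, and $H$ is a version of $X$ reflected at
its infimum. For a real strictly stable process with $\P(X_1\ge0)=\rho>0$,
formula \eqref{eq:fristedt} gives $\kappa(q)=q^\rho$. For every symmetric
process in the real case, it gives $\kappa(q)=\sqrt q$. For planar Brownian
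motion and a cone of angle $\vartheta\in(\pi/2,\pi]$, we have
$\kappa(q)=q^{1-\pi/(2\vartheta)}$ by \cite{lg87}.
\end{rem}

\section{The fragmentation at height}\label{sec:frag}

Let $a\ge0$. We say that two times $s\le t$ are in the same \emph{fragment at
level $a$} if $b(s,t)>a$. By Lemma \ref{lem:path}, this splits $\{H>a\}$ into
intervals of positive length. A fragment with endpoints
$\alpha<\beta\le\infty$ has \emph{mass} $\beta-\alpha$. If $\beta<\infty$, its
\emph{path} is $(X^\alpha_s,\,s\le\beta-\alpha)$ and its \emph{displacement} is
$X_\beta-X_\alpha$.

If $\alpha<t<\beta$, then $\alpha=\max\{s;\,b(s,t)\le a\}$. So
$b(\alpha,t)=a$, and $\alpha$ is a strictly decreasing limit of ancestors of
$t$. This gives $X_t-X_\alpha\in\cc$. If $t>\beta$, then $t$ has no ancestor
in $(\alpha,\beta)$, since otherwise it would belong to the fragment. Hence
\begin{equation}\label{eq:facts}
\begin{gathered}
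H_\alpha=a,\qquad \ell_t([\alpha,\beta])=0\ \text{ for }t>\beta,\\
X_t-X_\alpha\in\cc\ \text{ and }\ A_t\cap[0,\alpha]=A_\alpha
\ \text{ for }t\in(\alpha,\beta).
\end{gathered}
\end{equation}
It follows that the mass is $\sigma(X^\alpha)$, where
\[
\sigma(X)=\sup\{t>0;\ b(s,t)>0\text{ for all }s\in(0,t]\}.
\]
Let $\cg_a$ be the $\sigma$-field generated by the endpoints and the
displacements of the fragments at all levels $a'\le a$.

\begin{theo}\label{theo:frag}
There are a $\sigma$-finite measure $\N$ on paths and a probability kernel
$(\N_{r,y},\,r>0,\,y\in\R^d)$ such that the following holds for every $a\ge0$.
\begin{itemize}
\item[(i)] Let $\varepsilon>0$ and $k\ge1$. Given that there is a $k$-th
fragment of mass larger than $\varepsilon$ at level $a$, with left endpoint
$\alpha$, the process $X^\alpha$ is independent of $(X_s,s\le\alpha)$ and has
law $\N[\,\cdot\,|\,\sigma>\varepsilon]$.
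\item[(ii)] Given $\cg_a$, the paths of the bounded fragments at level $a$ are
independent. The path of a fragment with mass $r$ and displacement $y$ has law
$\N_{r,y}$.
\end{itemize}
\end{theo}

The fragments at level $a+a'$ inside a fragment at level $a$ are the
fragments at level $a'$ of its path. So the pairs (mass, displacement) issued
from a bounded fragment form a Markov process in which distinct pairs evolve
independently, each with a law which depends only on its value. With no
negative jumps all displacements vanish, and this is Theorem 3.2 of
\cite{delmas}.

\begin{proof}
Take $q=1$ and $\xi=H_\be-a$. On $\{\xi>0\}$, let $\alpha$ be the left
endpoint of the fragment containing $\be$. Then $g_x\downarrow\alpha$ as
$x\uparrow\xi$. On $\{\xi>x\}$, the path $(X_s,s\le\alpha)$ is obtained from
$(X_s,s<g_x)$ by the same rule as from $(X_s,s<\be)$. So, for non-negative
functionals $F$ and $Z=Z(X_s,s\le\alpha)$, Lemma \ref{lem:split} gives
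\[
\E[Z\,F(X^{g_{j\delta}});\,j\delta<\xi\le(j+1)\delta]
=\E[Z;\,0<\xi\le\delta]\ \E[F(X^{g_{j\delta}});\,H_\be>j\delta].
\]
Sum over $j\ge0$, and let $x_\delta$ be the largest multiple of $\delta$
strictly below $\xi$. Given $\xi>0$, the process $X^{g_{x_\delta}}$ is thus
independent of $(X_s,s\le\alpha)$, and its law does not depend on $a$. As
$\delta\to0$ it converges pointwise to $X^\alpha$, which inherits both
properties.

Define $\N[F]=\E[F(X^\alpha)/(1-e^{-\sigma(X^\alpha)})\,|\,\xi>0]$. Given $X$,
the time $\be$ falls in a fragment $(\alpha_i,\beta_i)$ with probability
$e^{-\alpha_i}(1-e^{-(\beta_i-\alpha_i)})$. Summing over the fragments at
level $a$, we get
\[
\E\Big[\sum_iZ(X_s,s\le\alpha_i)\,F(X^{\alpha_i})\Big]
=\E[e^\alpha Z;\,\xi>0]\ \N[F].
\]
Multiply $F$ by $\ind_{\{\sigma>\varepsilon\}}$, and $Z$ by the indicator that
exactly $k-1$ earlier fragments have mass larger than $\varepsilon$. This
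gives (i).

Let $\N_{r,y}$ be the law under $\N$ of the path stopped at $\sigma$, given
that $\sigma=r$ and that its last value is $y$. Condition on the event that
the fragment $(\alpha,\beta)$ in (i) exists and is bounded. As $\beta$ is a
stopping time, the three pieces of $X$ before $\alpha$, on $[\alpha,\beta]$
and after $\beta$ are independent. Replace the middle piece by a conditionally
independent sample of $\N_{r,y}$ with the same $(r,y)$. The law of the triple
is unchanged, so \eqref{eq:facts} holds for the new path too.

By \eqref{eq:facts}, a time $s\le\alpha$ is an ancestor of $t>\beta$ if and
only if $s\prec\alpha$ and $X_u-X_{s-}\in\cc$ for $u\in[\beta,t]$. Therefore
the replacement does not change $\ell_t$ for $t\notin(\alpha,\beta]$. For
$t\in(\alpha,\beta)$ it does not change $\ell_t$ on $[0,\alpha]$, and
$b(s,t)>a$ for $s\in(\alpha,t]$. So it changes neither the variables
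generating $\cg_a$ nor the paths of the other fragments at level $a$. Given
all of these, the middle piece therefore has law $\N_{r,y}$. As $k$ and
$\varepsilon$ are arbitrary, (ii) follows.
\end{proof}

\section{Extinction time}\label{sec:ext}

The fragmentation of $[0,\be]$ becomes empty at level
$\zeta_q=\sup_{[0,\be]}H$. Recall $J$ from \eqref{eq:J}.

\begin{theo}\label{theo:main}
If $J(1)=\infty$, then a.s.\ $H$ is unbounded on every interval of positive
length. If $J(1)<\infty$, then for all $q>0$,
\begin{equation}\label{eq:main}
\tfrac16J(q)\le\E[\zeta_q]\le4J(q)\qquad\text{and}\qquad
\E\big[e^{\kappa(q)\zeta_q/2}\big]\le e^{2\kappa(q)J(q)}.
\end{equation}
Furthermore, with $x=\kappa(q)J(q)\ge1$,
\begin{equation}\label{eq:lln}
\E\,\Big|\frac{\zeta_q}{J(q)}-1\Big|\le C\sqrt{\frac{\log(2x)}x}.
\end{equation}
\end{theo}

If $J(1)<\infty$ and $\kappa$ is slowly varying at infinity, then $x\to\infty$
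as $q\to\infty$ by Fatou's lemma. In that case $\zeta_q/J(q)\to1$ in $L^1$.

We derive the theorem from three lemmas. To work with finite quantities, we
observe $H$ at the points of an independent Poisson process $\cp$ of rate
$\theta$. With $\max\emptyset=0$, we set
\[
M_t=\max\{H_u;\,u\in\cp,\,u<t\},\qquad M=M(q)=M_\be,\qquad p(h)=\P(M>h).
\]
If the sets $\cp$ are coupled so as to increase with $\theta$, then $M(q)$
increases to $\zeta_q$ as $\theta\to\infty$. For $F\ge0$, Mecke's formula gives
\begin{equation}\label{eq:mecke}
\E\Big[\sum_{u\in\cp,\,u<\be}F(H_u,M_u)\Big]=\frac\theta q\,\E[F(H_\be,M)].
\end{equation}
As $H_\be$ is exponential, $M$ is integrable and has no atom in $(0,\infty)$.
So $p$ is continuous on $[0,\infty)$, with $p(0)=\theta/(\theta+q)$.

\begin{lem}\label{lem:key}
For all $h\ge0$,
\[
\E[(M-h)^+]\ge\frac{p(h)\,(1-p(h))}{\kappa(q)}.
\]
\end{lem}

\begin{proof}
If $M>h$, there is a unique first point of $\cp$ with height above $h$. Also,
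$(M-h)^+$ is the sum of the increments of $M_t\vee h$. So \eqref{eq:mecke}
gives
\begin{equation}\label{eq:two}
p(h)=\frac\theta q\,\P(M\le h<H_\be),\qquad
\E[(M-h)^+]=\frac\theta q\,\E\big[(H_\be-(M\vee h))^+\big].
\end{equation}
We compare both right-hand sides with the same integral. On $\{H_\be>x\}$, let
\[
M^x=\max\{H_{g_x,u};\ u\in\cp\cap[g_x,\be)\},
\]
and set $f(x)=\P(H_\be>x,\,M^x\le h)$. The function $f$ is non-increasing.
Since $g_x\prec u$ for all $u\in[g_x,\be]$, Lemma \ref{lem:path} gives
\begin{equation}\label{eq:Mx}
M^x\le M\le M_{g_x}\vee(H_\be-x+M^x).
\end{equation}
By Lemma \ref{lem:split}, given $H_\be>x$, the pair $(H_\be-x,M_{g_x})$ is
independent of $M^x$ and has the law of $(H_\be,M)$ under $\P$.

Let $x_j=h+j\delta$. The first inequality in \eqref{eq:Mx} yields
\begin{align*}
\P(M\le h<H_\be)&\le\sum_{j\ge0}\P(x_j<H_\be\le x_j+\delta,\ M^{x_j}\le h)\\
&=(1-e^{-\kappa(q)\delta})\sum_{j\ge0}f(x_j).
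\end{align*}
Letting $\delta\to0$, we get
\begin{equation}\label{eq:up}
\P(M\le h<H_\be)\le\kappa(q)\int_h^\infty f(x)\,dx.
\end{equation}

Now suppose that $h<x<H_\be$, $M^x\le h$ and $M_{g_x}\le h$. The second
inequality in \eqref{eq:Mx} gives $x-h\le H_\be-(M\vee h)$. So the set of such
$x$ has Lebesgue measure at most $(H_\be-(M\vee h))^+$. Taking expectations,
\begin{equation}\label{eq:low}
\E\big[(H_\be-(M\vee h))^+\big]\ge(1-p(h))\int_h^\infty f(x)\,dx.
\end{equation}
Combine \eqref{eq:two}, \eqref{eq:up} and \eqref{eq:low}.
\end{proof}

For $K>1$, let $w(z)=K(K-1)/(1+(K-1)z)^2$ and
\[
c_K=\int_0^1z(1-z)\,w(z)\,dz=\frac K{(K-1)^2}\big((K+1)\log K-2(K-1)\big).
\]
Then $c_K\ge(\log K-2)^+$, and $c_K/\log K\to1/6$ as $K\downarrow1$.

\begin{lem}\label{lem:lower}
For $q>0$ and $K>1$, we have $\E[\zeta_q]\ge c_K\,J(Kq)/\log K$.
\end{lem}

\begin{proof}
An exponential time of rate $q/K$ is the sum of $N$ independent exponential
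times of rate $q$, where $N\ge1$ is an independent geometric variable of mean
$K$. By the first inequality in \eqref{eq:sub}, $M(q/K)$ dominates the maximum
of $N$ independent copies of $M(q)$. Thus
\[
\P(M(q/K)>h)\ge\frac{Kp(h)}{1+(K-1)p(h)}=p(h)+p(h)\int_{p(h)}^1w(z)\,dz.
\]
For $0<z<p(0)$, choose $h_z$ with $p(h_z)=z$. Lemma \ref{lem:key} gives
\[
\int_0^\infty p(h)\ind_{\{p(h)\le z\}}\,dh\ge\E[(M-h_z)^+]
\ge\frac{z(1-z)}{\kappa(q)}.
\]
Integrating the previous display in $h$, we deduce that
\[
\E[M(q/K)]\ge\E[M(q)]+\frac1{\kappa(q)}\int_0^{\theta/(\theta+q)}z(1-z)\,w(z)\,dz.
\]
Use this with $Kq,\dots,K^nq$ in place of $q$. Let $\theta\to\infty$ and then
$n\to\infty$. We obtain $\E[\zeta_q]\ge c_K\sum_{j\ge1}1/\kappa(K^jq)$. As
$\kappa$ increases, the sum is at least $J(Kq)/\log K$.
\end{proof}

\begin{lem}\label{lem:upper}
Let $K>1$, $\eta\in(0,1)$ and $\lambda_q=(1-\eta)\kappa(q)$. Then
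\[
\frac1{\lambda_q}\log\E\big[e^{\lambda_q\zeta_q}\big]\le
\frac{\log(1+(K-1)/\eta)}{1-\eta}
\Big(\frac1{\kappa(q)}+\frac{J(q)}{\log K}\Big).
\]
\end{lem}

\begin{proof}
Let $\Phi(q)=\lambda_q^{-1}\log\E[e^{\lambda_qM(q)}]$. We have
$\E[e^{\lambda_qH_\be}]=1/\eta$, so \eqref{eq:mecke} gives
$\E[e^{\lambda_qM(q)}]\le1+\theta/(q\eta)$. Thus $\Phi(q)\to0$ as $q\to\infty$.

Write $\be=t_N$, where $0=t_0<t_1<\cdots$ have independent exponential
increments of rate $Kq$, and $N$ is as in the previous proof. Let $M^{(j)}$ be
the maximum of $H_{t_j,u}$ over $u\in\cp\cap[t_j,t_{j+1})$. It is distributed
as $M(Kq)$ and is independent of $(H_{t_j},N)$. By \eqref{eq:sub},
\[
e^{\lambda_qM(q)}\le\sum_{0\le j<N}e^{\lambda_qH_{t_j}}\,e^{\lambda_qM^{(j)}}.
\]
Since $\P(N>j)=(K-1)\P(N=j)$ for $j\ge1$, we get
\[
\E\big[e^{\lambda_qM(q)}\big]\le
\big(1+(K-1)/\eta\big)\,\E\big[e^{\lambda_qM(Kq)}\big].
\]
As $\lambda_q\le\lambda_{Kq}$, Jensen's inequality yields
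$\Phi(q)\le\Phi(Kq)+\lambda_q^{-1}\log(1+(K-1)/\eta)$. Iterate, use
$\sum_{j\ge1}1/\kappa(K^jq)\le J(q)/\log K$, and let $\theta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\tau=\inf\{t;\,H_t>h\}$. By Lemma \ref{lem:path}, the event $\{\tau<t\}$
depends only on the values of $H$ at rational times before $t$, and
$H_\tau\le h$. The strong Markov property at $\tau$ and \eqref{eq:sub} give
\[
\P(\zeta_q>h+h')\le\P(\zeta_q>h)\,\P(\zeta_q>h').
\]
So either $\zeta_q$ is integrable, or it is a.s.\ infinite. If $J(1)=\infty$,
Lemma \ref{lem:lower} shows that it is a.s.\ infinite. Then
$\sup_{[0,t]}H=\infty$ a.s.\ for every $t>0$. The first inequality in
\eqref{eq:sub} extends this to all intervals with rational endpoints.

Suppose that $J(1)<\infty$. Taking $\eta=1/2$ and letting $K\downarrow1$ in
Lemmas \ref{lem:lower} and \ref{lem:upper} gives \eqref{eq:main}.

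Finally, take $\eta=1/(2x)$ and $\log K=y$, where $y=\sqrt{x\log(2x)}$. Note
that $\log(2x)\le y$ and $x/y\le y/\log2$. The bound in Lemma \ref{lem:upper}
is at most
\[
\frac{(y+\log(2x))(1+x/y)}{(1-\eta)\kappa(q)}\le B,
\qquad\text{where }B=\frac{x+Cy}{\kappa(q)}.
\]
Markov's inequality then gives $\E[(\zeta_q-B)^+]\le1/\lambda_q\le2/\kappa(q)$.
On the other hand $\kappa(q)J(Kq)\ge x-y$, so Lemma \ref{lem:lower} gives
\[
\kappa(q)\E[\zeta_q]\ge(1-2/y)^+(x-y)^+\ge x-y-2x/y.
\]
Hence $\E|\zeta_q-B|=2\E[(\zeta_q-B)^+]+B-\E[\zeta_q]$ is at most a universal
multiple of $y/\kappa(q)$. This proves \eqref{eq:lln}.
\end{proof}

\section{Compactness and dimensions}\label{sec:tree}

On $\{t\in[0,1];\,H_t<\infty\}$, consider the usual tree pseudo-distance
\[
D(s,t)=H_s+H_t-2\inf_{[s,t]}H,\qquad s\le t.
\]
It satisfies the four-point condition, and $D(s,t)\ge H_{s,t}$. If $0<x<H_t$,
then $u=\inf\{s;\,b(s,t)\ge x\}$ is an increasing limit of ancestors of $t$.
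So $u\prec t$ and $H_u=x$. These points form a geodesic from $0$ to $t$.

The completion $\ct$ of the quotient space is therefore a real tree, rooted at
$0$. The time $t$ is within distance $H_{s,t}$ of the geodesic from $0$ to $s$,
for $s\le t$. Taking $s$ rational shows that $\ct$ is separable. We equip it
with the image of Lebesgue measure on $[0,1]$, and we set
\[
\omega(\delta)=\sup\{H_{s,t};\ 0\le s\le t\le1,\ t-s\le\delta\}.
\]

\begin{theo}\label{theo:compact}
If $J(1)=\infty$, then $\ct$ is a.s.\ unbounded. If $J(1)<\infty$, then a.s.\
$\ct$ is compact and $\omega(\delta)\to0$ as $\delta\to0$. In the real case,
$\ct$ is a.s.\ compact if and only if \eqref{eq:test} holds.
\end{theo}

\begin{proof}
The first claim follows from Theorem \ref{theo:main}, since $H$ is a.s.\ finite
at rational times. Suppose that $J(1)<\infty$, and let $q=1/\delta\ge2$. Then
$\omega(\delta)$ is bounded by the maximum of at most $q+1$ variables
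distributed as $Z=\sup_{[0,2\delta]}H$. As $\P(\be>2\delta)=e^{-2}$, we get from
\eqref{eq:main} that $\E[e^{\kappa(q)Z/2}]\le e^{2+2\kappa(q)J(q)}$. Jensen's
inequality gives
\begin{equation}\label{eq:omega}
\E[\omega(1/q)]\le4J(q)+C\,\frac{\log q}{\kappa(q)}.
\end{equation}
Since $\log q/\kappa(q)\le2J(\sqrt q)$, this tends to $0$. By monotonicity,
$\omega(\delta)\to0$ a.s. Every point of $\ct$ is within distance
$\omega(\delta)$ of the compact subtree spanned by the times $k\delta\le1$.
So $\ct$ is compact.
\end{proof}

When $J(1)<\infty$, the bound $H_t-H_s\le\omega(t-s)$ shows that $H$ has left
and right limits and no upward jumps. It may jump downward, see Remark
\ref{rem:ex}.

Let $\rho_-$ and $\rho_+$ be the lower and upper limits of
$\log\kappa(q)/\log q$ as $q\to\infty$. With no negative jumps, the next result
is proved in \cite{dlg05} under the same assumption.

\begin{theo}\label{theo:dim}
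If $\rho_->0$, then a.s.\ $\ct$ has Hausdorff dimension $1/\rho_+$ and packing
dimension $1/\rho_-$.
\end{theo}

\begin{proof}
In this proof constants may depend on $\kappa$. Split the integral $J(q)$ at
$q^{2/\rho_-}$, and use $cr^{\rho_-/2}\le\kappa(r)\le Cr$ for $r\ge1$. This
gives $J(q)\le C\log q/\kappa(q)$ for $q\ge2$.

The subtree spanned by the times $k2^{-n}$ is a union of $2^n$ segments. Its
mean total length is at most $2^n\E[H_{2^{-n}}]\le e\,2^n/\kappa(2^n)$. Let
$r_n=n^3/\kappa(2^n)$. By \eqref{eq:omega}, Markov's inequality and the
Borel--Cantelli lemma, a.s.\ for large $n$, this length is at most $2^nr_n$ and
$\omega(2^{-n})\le r_n$. Then $\ct$ is covered by $2^{n+1}$ closed balls of
radius $2r_n$. So its lower and upper box dimensions are at most $1/\rho_+$ and
$1/\rho_-$ respectively. This gives the two upper bounds.

For fixed $0<r\le t$, comparison with an exponential time of rate $1/r$ gives
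\[
\P(H_{t-r,t}\le\delta)=\P(L_r\le\delta)\le2\delta\,\kappa(1/r).
\]
Let $\gamma>0$ and $\delta_j\downarrow0$ satisfy
$\sum_j\delta_j\kappa(\delta_j^{-\gamma})<\infty$. By the Borel--Cantelli lemma
and Fubini's theorem, a.s., for a.e.\ $t$ we have
$H_{t-\delta_j^\gamma,t}>\delta_j$ for all large $j$. Hence there are a.s.\ a
set $G\subset[0,1]$ of positive measure and an integer $j_0$ such that
\[
s,t\in G,\ j\ge j_0,\ D(s,t)\le\delta_j\quad\Longrightarrow\quad
|t-s|\le\delta_j^\gamma.
\]
If $\gamma<1/\rho_+$, we can take $\delta_j=2^{-j}$. Any cover of $\ct$ by sets
of diameters $d_i\le\delta_{j_0}$ then satisfies
$\sum_i(2d_i)^\gamma\ge\mathrm{Leb}(G)$. So the Hausdorff dimension is at least
$\gamma$.

If $\gamma<1/\rho_-$, some sequence $(\delta_j)$ is admissible. In any countable
cover of $\ct$, one set has a preimage in $G$ of positive outer measure $v$.
Covering this set requires at least $v\delta_j^{-\gamma}$ sets of diameter at
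most $\delta_j$, so its upper box dimension is at least $\gamma$. Thus the
packing dimension of $\ct$ is at least $\gamma$.
\end{proof}

By Remark \ref{rem:ex}, a strictly stable process with positivity parameter
$\rho>0$ codes a compact tree of dimension $1/\rho$. Planar Brownian motion with
a cone of angle $\vartheta\in(\pi/2,\pi]$ codes a compact tree of dimension
$2\vartheta/(2\vartheta-\pi)$.

\section{Trees coded by random walks}\label{sec:disc}

Let $(S_k,k\ge0)$ be any random walk in $\R^d$ started at $0$. For $j\le k$,
write $j\prec k$ if $S_i-S_j\in\cc$ for all $j\le i\le k$. This relation
satisfies \eqref{eq:order}. It defines a forest, in which the parent of $k$ is
its largest ancestor $j<k$, if there is one. The height of $k$ is
$h_k=\#\{j<k;\,j\prec k\}$. We set $h^*_m=\max_{k\le m}h_k$, $u_0=1$ and
\[
u_k=\P(S_1,\dots,S_k\in\cc),\qquad V_k=\sum_{j=0}^ku_j=1+\E[h_k],\qquad
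G_m=\sum_{k=1}^m\frac{V_k}k.
\]
For $\cc=[0,\infty)$, Sparre Andersen's formula (\cite{f}, Section XII.7) reads
\begin{equation}\label{eq:sa}
\sum_{k\ge0}u_kz^k=\exp\sum_{k\ge1}\frac{z^k}k\,\P(S_k\ge0).
\end{equation}

\subsection{Universal bounds for the height}

\begin{prop}\label{prop:disc}
For every walk, every cone and all $m\ge1$,
\begin{equation}\label{eq:disc}
cG_m-\log(2m)\le\E[h^*_m]\le CG_m.
\end{equation}
If $u_1\ge v>0$, then $\E[h^*_m]\ge c(v)\,G_m$, where $c(v)>0$ depends only on
$v$. The maximum of $n$ variables distributed as $h^*_m$ has mean at most
$C(G_m+V_m\log n)$.
\end{prop}

\begin{proof}
Let $X$ follow the walk with independent exponential holding times
$E_0,E_1,\dots$ of mean $1$. Then \eqref{eq:A} holds, and we can take for $L$
the time spent in $R$. This gives
\[
\frac1{\kappa(q)}=\int_0^\infty e^{-qr}\,\P(r\in R)\,dr
=\sum_{k\ge0}u_k(1+q)^{-k-1}.
\]
As $(u_k)$ is non-increasing, this lies between $V_m/4$ and $2V_m$ when
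$1/(m+1)\le q\le1/m$. It always lies between $1/(1+q)$ and $1/q$. Hence
$cG_m\le J(1/m)\le CG_m$.

From now on $q=1/m$. The supremum of $H$ over the $k$-th holding interval is
$W_k=\sum_{j\prec k}E_j$, a sum of $h_k+1$ terms. The event
$\{E_0+\dots+E_m<\be\}$ has probability at least $1/4$. Given this event and
$S$, the variables $E_0,\dots,E_m$ have mean $1/(1+q)\ge1/2$. By Jensen's
inequality and \eqref{eq:main},
\[
\E\big[e^{\kappa(q)h^*_m/4}\big]\le4\,\E\big[e^{\kappa(q)\zeta_q/2}\big]
\le4e^{2\kappa(q)J(q)}.
\]
This gives the last claim and the upper bound in \eqref{eq:disc}.

For the lower bound, cut time into blocks of $m$ holding intervals. Block number
$i\ge0$ starts before $\be$ with probability at most $2^{-i}$, independently of
its content. So \eqref{eq:sub} gives $\E[\zeta_q]\le2\E[\max_{k<m}W_k]$. We also
have
\[
\E\big[e^{W_k/2-h_k-1}\,\big|\,S\big]=(2/e)^{h_k+1}\le1,
\]
whence $\E[\max_{k<m}W_k]\le2(\E[h^*_m]+1+\log m)$. The lower bound in
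\eqref{eq:disc} now follows from \eqref{eq:main}.

Finally, $l$ consecutive steps in $\cc$ produce a vertex of height at least $l$.
Take $l=1+\lfloor\log m/(2\log(2/v))\rfloor$, so that
$v^l\lfloor m/l\rfloor\ge v/4$. Then $\P(h_m^*\ge l)\ge1-e^{-v/4}$. So
$\log(2m)$ is at most $\E[h^*_m]$ times a constant depending on $v$, and it can
be absorbed in \eqref{eq:disc}.
\end{proof}

The \emph{Cartesian tree} of a finite sequence of distinct reals is the binary
tree obtained by putting the position of the minimum at the root, and repeating
this on each side \cite{v}.

\begin{cor}\label{cor:cart}
Let $S$ be a real random walk with diffuse steps. Let $G^+$ and $G^-$ be
associated with $S$ and $-S$, for $\cc=[0,\infty)$. For $n\ge1$, the mean height
of the Cartesian tree of $(S_0,\dots,S_n)$ lies between $c(G_n^++G_n^-)$ and
$C(G_n^++G_n^-)$. If the steps are symmetric, it lies between $c\sqrt n$ and
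$C\sqrt n$.
\end{cor}

\begin{proof}
In this tree, $j$ is an ancestor of $k$ when $S_j$ is the minimum of $S$ between
$j$ and $k$. So the depth of $k$ is $h_k+\hat h_{n-k}$, where $\hat h$ is
associated with $(S_{n-i}-S_n,\,i\le n)$, a copy of $-S$. The height of the tree
is also at least $\lfloor\log_2(n+1)\rfloor$. Now apply \eqref{eq:disc}. In the
symmetric case, \eqref{eq:sa} gives $u_k=\binom{2k}k4^{-k}$.
\end{proof}

\subsection{Invariance principle}

For each $n$, let $S^n$ be a random walk. The associated quantities carry a
superscript $n$. We assume that $(S^n_{\lfloor nt\rfloor},\,t\ge0)$ converges in
law, for the Skorokhod topology, to a L\'evy process $X$ satisfying
\eqref{eq:A}. We also assume that, for some $a_n>0$,
\begin{equation}\label{eq:norm}
\lim_{n\to\infty}V^n_{\lfloor nt\rfloor}/a_n=\E[H_t]\quad\text{for all }t>0.
\end{equation}
This forces $a_n\to\infty$. As $V^n_{\lfloor nt\rfloor}\le(1+t)V^n_n$, the
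continuity theorem for Laplace transforms shows that \eqref{eq:norm} is
equivalent to
\begin{equation}\label{eq:norm2}
\lim_{n\to\infty}\frac1{a_n}\sum_{k\ge0}u^n_ke^{-qk/n}=\frac1{\kappa(q)}
\quad\text{for all }q>0.
\end{equation}
\emph{In the real case this second assumption is automatic.} Indeed, take
$\kappa(1)=1$ and $a_n=\sum_ku^n_ke^{-k/n}$. As $\P(X_t=0)=0$ for a.e.\ $t$, we
get \eqref{eq:norm2} from \eqref{eq:fristedt}, \eqref{eq:sa} and dominated
convergence.

Let $\ct_n$ be the forest of $S^n$ on $\{0,\dots,n\}$, with all its roots
identified. We equip it with the graph distance divided by $a_n$, and with the
image of Lebesgue measure on $[0,1]$ under $t\mapsto\lfloor nt\rfloor$. See
\cite{gpw,adh} for the topologies used below.

\begin{theo}\label{theo:cv}
The trees $\ct_n$ converge in law to $\ct$ for the Gromov--Prokhorov topology. If
\begin{equation}\label{eq:ugrey}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ G^n_{\lfloor\delta n\rfloor}/a_n=0,
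\end{equation}
then $\ct$ is compact and the convergence holds for the
Gromov--Hausdorff--Prokhorov topology. Conversely, if $\inf_nu^n_1>0$ and
$(\ct_n)$ is tight for the Gromov--Hausdorff topology, then \eqref{eq:ugrey}
holds.
\end{theo}

\begin{proof}
\emph{Convergence of distances.} Fix $t>0$. Let $\ell^n_t$ put mass $1/a_n$ at
$j/n$ for each ancestor $j<\lfloor nt\rfloor$ of $\lfloor nt\rfloor$. Read
backwards, these ancestors form a renewal process with renewal sequence
$(u^n_k)$. By \eqref{eq:norm2}, its inter-arrival time $\tau_n$ satisfies
$a_n(1-\E[e^{-q\tau_n/n}])\to\kappa(q)$. So the rescaled renewal process
converges to $T$ in the sense of finite-dimensional laws. As $T$ is strictly
increasing, the inverses converge to $L$, and $\ell^n_t$ converges in law to
$\ell_t$.

Let $(X,\ell')$ be a subsequential joint limit of the rescaled walk and
$\ell^n_t$. We may assume that the convergence is almost sure. Let $s\in(0,t)$
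be a continuity point of $X$ in the support of $\ell'$. There are ancestors
$j_n$ of $\lfloor nt\rfloor$ with $j_n/n\to s$. As $\cc$ is closed,
$X_u-X_s\in\cc$ for all continuity points $u\in(s,t)$, and so $s\prec t$.

The measure $\ell'$ has the law of $\ell_t$. It is therefore diffuse, and so it
is carried by $A_t$. For the same reason,
$\ell'(I)=\ell(I\cap\mathrm{Supp}\,\ell')$ for all intervals $I$. The
monotonicity of $\ell$ now gives $\ell'\le\ell_t$. The total masses have the
same law, so $\ell'=\ell_t$ a.s.

Since $\ell_t$ is a function of $X$, the convergence holds jointly for finitely
many times. For $s\le t$, the distance in $\ct_n$ between $\lfloor ns\rfloor$
and $\lfloor nt\rfloor$ is
\[
\ell^n_s([0,s])+\ell^n_t([0,t])-2\ell^n_t([0,s])+O(1/a_n),
\]
which converges to $D(s,t)$. So the distances between the root and finitely many
independent uniform points converge jointly in law. This is the
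Gromov--Prokhorov convergence.

\emph{Sufficiency of \eqref{eq:ugrey}.} By Fatou's lemma, \eqref{eq:ugrey} gives
$\int_0^1\E[H_t]\,dt/t<\infty$. The function $\E[H_t]$ is non-decreasing and
subadditive, so $1/\kappa(q)\le2\E[H_{1/q}]$. Hence $J(1)<\infty$, and Theorem
\ref{theo:compact} applies.

Let $m=\lceil\delta n\rceil$. Let $\omega_n(\delta)$ be the maximum, over
$k\le n$, of the number of ancestors of $k$ in $[k-m,k)$. It is bounded by the
maximum of at most $1+1/\delta$ variables distributed as $h^*_{2m}$. For small
$\delta$ and large $n$, Proposition \ref{prop:disc} and the monotonicity of
$V^n$ give
\[
\E[\omega_n(\delta)]\le C\big(G^n_{2m}+V^n_{2m}\log(1/\delta)\big)
\le C'\,G^n_{\lfloor\sqrt\delta\,n\rfloor}.
\]
Thus $\limsup_n\E[\omega_n(\delta)]/a_n\to0$ as $\delta\to0$.

Sample $l$ independent uniform times. Let $\ct_n(l)$ and $\ct(l)$ be the
subtrees spanned by the root and these points, with their empirical measures. By
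the first step, $\ct_n(l)$ converges in law to $\ct(l)$ for the
Gromov--Hausdorff--Prokhorov topology. Suppose that every subinterval of $[0,1]$
of length $\delta$ contains a sampled time. By \eqref{eq:order}, $\ct_n(l)$ is
then within Hausdorff distance $(\omega_n(\delta)+1)/a_n$ of $\ct_n$. Likewise
$\ct(l)$ is within distance $\omega(\delta)$ of $\ct$.

In particular, for each $\varepsilon>0$, the number $N_n(\varepsilon)$ of sets of
diameter at most $\varepsilon$ needed to cover $\ct_n$ is tight. Given $\ct_n$,
the mean Prokhorov distance between its mass measure and the empirical measure
is at most $\varepsilon+\sqrt{N_n(\varepsilon)/l}$. The same bound holds for
$\ct$. So $\ct_n(l)$ approximates $\ct_n$ in probability as $l\to\infty$,
uniformly for large $n$, and $\ct(l)$ approximates $\ct$. The convergence
follows.

\emph{Necessity of \eqref{eq:ugrey}.} Suppose that $\inf_nu^n_1>0$ and that
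\eqref{eq:ugrey} fails. By Proposition \ref{prop:disc}, there is
$\varepsilon>0$ with the following property. For every $\delta\in(0,1)$ and
infinitely many $n$, the walk $S^n$ satisfies $\E[h^*_m]\ge2x$, where
$m=\lfloor\delta n\rfloor$ and $x=\lceil\varepsilon a_n\rceil+1$.

The height increases by at most one at each step. The Markov property at its
first passage times gives $\P(h^*_m\ge jx)\le\P(h^*_m\ge x)^j$. Therefore
$\E[h^*_m]\le x/\P(h^*_m<x)$, and so $\P(h^*_m\ge x)\ge1/2$.

Consider the blocks $[im,(i+1)m]$ with $0\le i<\lfloor1/\delta\rfloor$.
Independently and with probability at least $1/2$, each of them contains a vertex
with at least $x$ strict ancestors inside the block. Two such vertices from
different blocks are at graph distance at least $x-1$. So, with probability at
least $1/2$, the tree $\ct_n$ contains at least $\lfloor1/\delta\rfloor/2$ points
at mutual distances at least $\varepsilon$. As $\delta$ is arbitrary, $(\ct_n)$
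is not tight.
\end{proof}

\end{document}
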